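# Complex singularities of Yang-Mills propagators do not stay in the infrared

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupled Dyson-Schwinger equations for the Landau gauge ghost and gluon propagators at complex momenta. For bare vertices, with ghost and gluon loop included, we consider solutions that are regular at large momenta in a sector. We prove that the complex singularities of their inverse propagators reach exactly twice as far as those of the propagators. This excludes locally integrable singularities of any number and shape in the whole sector, as well as poles of any order. For asymptotically free solutions, it suffices that one of the two propagators keeps its asymptotic form in the sector. For a holomorphic dressed ghost-gluon vertex and an arbitrary gluon equation, we show that finitely many complex poles and branch points, none stronger than a double pole, require a zero of the vertex at a complex threshold.

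## I. Introduction

Timelike correlation functions enter the computation of bound states and real-time dynamics in QCD, and their reconstruction from Euclidean data depends on the singularities one admits. Complex conjugate gluon poles occur in Gribov-type scenarios [1], in massive one-loop calculations [2] and in rational approximants to Euclidean data [3]. A complex singularity has also been reported in numerical solutions of Dyson-Schwinger equations (DSEs) [4]. On the other hand, Euclidean data can be described with a Källén-Lehmann (KL) representation [5].

Horak, Pawlowski and Wink [6] tested complex poles against the DSEs with bare vertices. They inserted one pair of gluon poles and a classical ghost into the ghost DSE and found two complex cuts. Fed into the ghost loop, these generate cuts in the gluon propagator, from which they concluded that the poles cannot occur alone. Their analysis leaves three questions open:

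1. The gluon loop was not evaluated. Can it cancel the new cuts?
2. Can poles together with additional cuts be self-consistent?
3. Can a dressed ghost-gluon vertex remove the cuts?

Here we answer the first two questions in the negative for solutions with a regular ultraviolet limit. The proof uses neither an iteration nor an ansatz for the singularities. For the third question we derive an explicit necessary condition on holomorphic vertices.

Section II fixes the class of propagators, and Sec. III turns the DSEs into local equations in position space. The results are stated and discussed in Sec. IV, and we conclude in Sec. V. The proofs are given in the appendices.

## II. Propagators at complex momenta

We parametrise the gluon and ghost propagators as $G_A=1/(p^2Z_A)$ and $G_c=1/(p^2Z_c)$, and use $p=\sqrt{p^2}$ as the variable. The sectors
$$\Sigma_\Theta=\{|\arg p|<\Theta\},\qquad 0<\Theta\le\pi/2,$$
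surround the Euclidean axis. The largest one is the $p^2$-plane cut along the timelike axis. The symbol $\simeq$ means that the ratio of both sides tends to one, and $C$ stands for non-zero constants that may change from line to line.

Throughout, $Z_A$ and $Z_c$ are continuous and positive for $p>0$. For $p\to0$ we assume
$$Z_c\simeq Cp^{2\kappa},\quad 0\le\kappa\le1,\qquad p^3G_A\ \text{ and }\ p^5/G_A\ \text{ integrable}.\tag{1}$$
This covers scaling, decoupling and massive solutions.

A function $f$ is *regular in the angle* $\Theta$ if, for each $\theta<\Theta$, it continues to a holomorphic, polynomially bounded function on $\Sigma_\theta\cap\{|p|>R_\theta\}$ for some $R_\theta$. A two-point function is regular if $Z$ and $1/Z$ are. This is a condition at large momenta only. It is weaker than the usual assumption that the perturbative asymptotics holds in all non-timelike directions [7].

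We locate singularities with the wedges $S_\theta(c)=c+\Sigma_\theta$. The *reach* of $f$ is
$$c_f(\theta)=\inf\{c>0:\ f\text{ continues holomorphically to }S_\theta(c)\}.\tag{2}$$
It is non-decreasing in $\theta$. It vanishes for all $\theta<\Theta$ precisely if $f$ is holomorphic in $\Sigma_\Theta$.

Two classes of singularities will appear.

- A propagator is *locally integrable* if $|G|$ has a finite area integral over bounded parts of each wedge with $c>0$ in which it is holomorphic. This holds, for instance, if $G$ is a spectral integral with a complex measure supported outside the wedge. Accumulating singularities and natural boundaries are allowed.
- A propagator is *of finite type* in $\Sigma_\Theta$ if it is holomorphic there apart from finitely many non-real singular points $p_j$ and cuts $p^2\in p_j^2-\mathbb R_+$. Near $p_j$ it has to be a finite sum of terms
$$(p-p_j)^{-\alpha}\,[\ln(p-p_j)]^m\times\text{holomorphic},\qquad\alpha\in\mathbb R,\quad m\in\mathbb N_0.\tag{3}$$
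The poles and logarithmic cuts of [6] are of this form, with integer exponents $\alpha$.

## III. DSEs of Yang-Mills theory in position space

### A. Vertex approximation

We use the truncation of [6], with bare vertices and without the two-loop diagrams. Let $u=|q|$ and $v=|p-q|$, let $q_\perp$ be the part of $q$ orthogonal to $p$, and write $\int_q=\int d^4q/(2\pi)^4$. Then
$$\begin{aligned}Z_c(p)&=\tilde Z_3-g_s^2N_c\int_q\frac{q_\perp^2}{u^2}\,G_A(u)G_c(v),\\ p^2Z_A(p)&=Z_3p^2+\tilde m_A^2+\frac{g_s^2N_c}{3}\int_q\Big[q_\perp^2\,G_c(u)G_c(v)-\frac V2\,G_A(u)G_A(v)\Big].\end{aligned}\tag{4}$$
The transverse contraction of two three-gluon vertices is
$$V=\frac{q_\perp^2}{u^2v^2}\Big[(p^2+u^2+v^2)^2+8(p^2u^2+p^2v^2+u^2v^2)\Big].\tag{5}$$
The first term comes from three polarisations in the plane of the momenta, and the second from configurations with two polarisations orthogonal to it. The coupling $g_s\neq0$ and the finite parts of the counterterms are arbitrary.

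### B. Shift to six dimensions

Every loop in (4) contains a factor $q_\perp^2$, which can be absorbed by a shift of the dimension, as is familiar from perturbation theory [8]. Comparing the transverse measures gives
$$\int_q q_\perp^2\,F(u,v)=6\pi\int\frac{d^6q}{(2\pi)^6}\,F(u,v).$$
All loops are therefore scalar convolutions in six dimensions. We use the six-dimensional Fourier transform,
$$\hat f(r)=\frac1{(2\pi)^3r^2}\int_0^\infty dp\,p^3J_2(pr)f(p),\tag{6}$$
understood in the sense of distributions, and define
$$h=\widehat{G_A/p^2},\qquad g=\widehat{G_c},\qquad\gamma=\widehat{p^2Z_A},\qquad z=\widehat{Z_c}.$$
The counterterms are polynomials in $p^2$ and only contribute at $r=0$. For $r>0$ the renormalised equations read
$$z=-6a\,hg,\qquad\gamma=a\,\big(2g^2-Q[h]\big),\qquad a=\pi g_s^2N_c,\tag{7}$$
where
$$Q[h]=\Delta^2(h^2)+20\,\Delta(h\Delta h)+10\,(\Delta h)^2+2h\,\Delta^2h,\qquad\Delta=\partial_r^2+\frac5r\,\partial_r.\tag{8}$$

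### C. Ultraviolet behaviour

Free propagators give $h=1/(16\pi^3r^2)$ and $g=1/(4\pi^3r^4)$, and $Q[r^{-2}]=-800\,r^{-8}$. The transforms of $\ln p^2$ and $p^2\ln p^2$ are $-2/(\pi^3r^6)$ and $24/(\pi^3r^8)$. At leading logarithmic order, (7) thus yields
$$\frac{dZ_A}{d\ln p^2}=\frac{g_s^2N_c}{16\pi^2}\Big[\frac{25}{12Z_A^2}+\frac1{12Z_c^2}\Big],\qquad\frac{dZ_c}{d\ln p^2}=\frac{g_s^2N_c}{16\pi^2}\,\frac3{4Z_AZ_c}.$$
This reproduces the one-loop coefficients $13/6$ and $3/4$. A solution in positive powers of $\ln p$ has the exponent $1/3$ for both fields.

Accordingly, we call a two-point function of this truncation *asymptotically free in the angle* $\Theta$ if $Z$ is regular in this angle and
$$(\ln p)^{2/3}\,p\,Z'(p)\to\text{const}>0,\qquad|p|\to\infty,\tag{9}$$
uniformly in each $\Sigma_\theta$ with $\theta<\Theta$. Then $Z\simeq C(\ln p)^{1/3}$, so $1/Z$ is regular as well.

## IV. Complex structure of self-consistent solutions

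### A. Earlier results

It is well known that loops of complex masses have thresholds at the sums of these masses [9]. In [6] this mechanism was followed through one iteration of (4), and a continuing cascade was anticipated. Complex cuts were later found in the same way in the quark gap equation [10]. More recent numerical studies of the quark propagator relate its complex poles to the vertex used [11].

Hayashi and Kondo [12] rigorously reconstructed real-time correlators from propagators whose complex singularities lie in a bounded region, without imposing dynamical equations. To our knowledge, it has not been decided whether such propagators, or those with poles and cuts as in [6], can solve (4).

### B. Bare vertices

**Theorem 1.** *Let $Z_A,Z_c$ solve (4), and assume one of the following:*

- *(U1) both two-point functions are regular in the angle $\Theta$;*
- *(U2) one of them is asymptotically free in the angle $\Theta$, and the other in some arbitrarily small angle.*

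*Then (U1) holds in either case, and:*

1. *For all $0<\theta<\Theta$,*
$$\max\{c_{Z_A}(\theta),c_{Z_c}(\theta)\}=2\max\{c_{G_A}(\theta),c_{G_c}(\theta)\}.\tag{10}$$
2. *If the propagators are locally integrable, or have no zeros in the wedges where both are holomorphic, then both are holomorphic and free of zeros in all of $\Sigma_\Theta$.*
3. *Let one propagator be meromorphic in $\Sigma_\Theta$, or of finite type with no exponent equal to an odd multiple of $1/4$. Then it is holomorphic in $\Sigma_\Theta$. No condition on the type of singularities of the other propagator is needed.*

The proof proceeds as follows. The reach of a function equals, up to a factor $\sin\theta$, the exponential growth rate of its transform along $\arg r=\theta$ (Appendix A). The right-hand sides of (7) are quadratic, so they grow twice as fast as $h$ and $g$ unless their leading parts cancel. A cancellation in both equations would produce an entire solution of a homogeneous differential equation, which does not exist. This gives (10).

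Since $Z$ is meromorphic wherever $G$ is holomorphic, the doubled singularity can only be a pole. A loop produces a pole only from a singularity at least as strong as $(p-p_0)^{-9/4}$, and only with exponents that are odd multiples of $1/4$. This gives statements 2 and 3 (Appendix B). Appendix C shows that (U2) implies (U1).

For $\Theta=\pi/2$, statement 3 settles the first two questions of Sec. I. The gluon propagator cannot consist of a KL part and complex poles, whatever their number and order, so the gluon loop does not rescue this scenario. Adding finitely many logarithmic or square-root branch points does not help either. Statement 2 extends this to locally integrable singularities of any shape. If the remaining timelike singularities are tempered, Cauchy's formula then gives the KL representation [12].

Read in the opposite direction, Theorem 1 constrains solutions that do have complex singularities.

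**Corollary.** *Consider a solution of (4) with locally integrable propagators, both asymptotically free in some angle. If either propagator has a singularity in $\Sigma_\Theta$, then neither is asymptotically free in the angle $\Theta$.*

Each propagator then either has singularities at arbitrarily large momenta in $\Sigma_\Theta$, or departs there from its Euclidean asymptotics. An unbounded sequence of thresholds $p_0,2p_0,3p_0,\dots$ would be compatible with this statement.

### C. Dressed ghost-gluon vertex

In the Landau gauge only one dressing $B(p,u,v)$ of the ghost-gluon vertex enters the ghost DSE. The untruncated equation is
$$Z_c(p)=\tilde Z_3-g_s^2N_c\int_q\frac{q_\perp^2}{u^2}\,B(p,u,v)\,G_A(u)G_c(v).\tag{11}$$
We call $B$ *admissible* if the following holds for each $\theta<\Theta$.

- It is holomorphic when the phases of $p,u,v$ lie in some open interval containing $[0,\theta]$.
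- It is locally bounded in the soft gluon limit $u\to0$, $|p-v|\le|u|$, and continuous in the soft ghost limit $v\to0$, $|p-u|\le|v|$.
- The loop is renormalisable: after a $p$-independent subtraction, its large-momentum tail, the region $s\to\infty$ in (D1), converges locally uniformly in $p$.

**Theorem 2.** *Let (11) hold with an admissible vertex. Let both propagators be of finite type in $\Sigma_\Theta$ with exponents $\alpha\le2$, and let the infrared form (1) of $Z_c$ hold uniformly in closed subsectors. If $G_A$ has a singularity in $\Sigma_\Theta$, then*
$$B(u_0+v_0,\,u_0,\,v_0)=0.\tag{12}$$
*Here $u_0$ is a singular point of $G_A$ in the upper half-plane, and $v_0$ is either zero or a singular point of $G_c$ in the upper half-plane.*

The proof is given in Appendix D. It does not use the gluon DSE, so the result holds with two-loop diagrams, arbitrary gluon vertices and quarks. If the ghost has no complex singularities, (12) becomes $B(u_0,u_0,0)=0$.

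Condition (12) fails for $B=1$, the ghost-gluon vertex used in [4]. It also fails for every Nakanishi-type representation [13]
$$B=1+\int\frac{d\sigma(\lambda,x)}{\lambda^2+x_1p^2+x_2u^2+x_3v^2},\qquad x_i\ge0,\quad\lambda\ge\lambda_0>0,$$
with a finite positive measure $\sigma$. At the point (12), each denominator is either positive or has a positive imaginary part. Hence $B\ge1$ or $\operatorname{Im}B<0$.

## V. Conclusion

With bare vertices, locally integrable complex singularities are incompatible with a regular ultraviolet limit in the directions concerned, and the same holds for poles of any order. In particular, the cascade observed in [6] cannot terminate after finitely many poles and logarithmic cuts. For a holomorphic dressed vertex, it can terminate only if the vertex has the zero (12). A reconstruction with a few complex poles may approximate Euclidean data well, but under these hypotheses it cannot be the exact complex structure.

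Three points remain open. We have not proved that solutions exist, nor decided whether a given solution is spectral. Theorem 1 leaves room for non-integrable branch points with exponents $9/4,11/4,\dots$, accompanied by a zero of a propagator at twice their momentum. Finally, Theorem 2 does not cover vertices that have complex singularities of their own.

## Appendix A: Singularities and growth in position space

**Lemma 1.** *Let $f$ be real and continuous for $p>0$ and regular in some angle, with $p^5f$ integrable at $0$. Then $f$ is regular in the angle $\Theta$ if and only if $\hat f$ continues to $\Sigma_\Theta$ and obeys, in closed subsectors, a power bound for $r\to0$ and an exponential bound for $r\to\infty$. In this case, for $0<\theta<\Theta$,*
$$k_{\hat f}(\theta):=\limsup_{\rho\to\infty}\frac{\ln^+|\hat f(\rho e^{i\theta})|}{\rho}=c_f(\theta)\sin\theta.\tag{A1}$$
*Moreover, for each $c>c_f(\theta)$ there is a $\delta>0$ with*
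$$|\hat f(r)|\le Ce^{c|\operatorname{Im}r|},\qquad|r|\ge1,\quad|\arg r|\le\theta+\delta.\tag{A2}$$

This is a version for (6) of Pólya's relation between growth and singularities [14].

*Proof.* Write $2J_2=H^++H^-$, with the Hankel functions $H^\pm(w)\simeq Cw^{-1/2}e^{\pm iw}$ in closed subsectors of $|\arg w|<\pi$. Integrals along the real axis are defined with an exponential damping factor, which is removed after the contour has been rotated.

Let $f$ be regular in the angle $\Theta$, and let $c>c_f(\theta)$. By compactness, $f$ is holomorphic on the closure of $S_{\theta'}(c)$ for some $\theta'>\theta$. Hence
$$(2\pi)^3r^2\hat f(r)=\int_0^cdp\,p^3J_2(pr)f+\frac12\sum_\pm\int_c^{c+\infty e^{\pm i\theta'}}dp\,p^3H^\pm(pr)f.\tag{A3}$$
At $p=c+se^{\pm i\theta'}$ we have $|e^{\pm ipr}|\le\exp[c|\operatorname{Im}r|-s|r|\sin(\theta'\pm\arg r)]$. This gives the continuation of $\hat f$, the power bound and (A2).

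For the converse, note that $\hat f$ is bounded for real $r\ge1$, by (A2) in a small angle. Let $c\sin\theta>k_{\hat f}(\theta)$. The Phragmén-Lindelöf theorem, applied to $e^{icr}\hat f$, gives $|\hat f|\le Ce^{c|\operatorname{Im}r|}$ for $|r|\ge1$ and $0\le\arg r\le\theta$. Negative phases follow by conjugation. The inverse transform is
$$f(p)=E_\epsilon(p)+\frac{4\pi^3}{p^2}\sum_\pm\int_{\mathcal C_\pm}dr\,r^3H^\pm(pr)\hat f(r).\tag{A4}$$
Here $E_\epsilon$ is the transform of the distribution $\hat f$ restricted to the ball $r<\epsilon$, and is entire. The path $\mathcal C_\pm$ follows the circle $|r|=\epsilon$ from $\epsilon$ to $\epsilon e^{\pm i\theta}$ and then runs radially to infinity. The integrals converge for $p\in S_\theta(c)$, so $c_f(\theta)\le c$.

Finally, (A4) does not depend on $\epsilon$. For $\epsilon=1/|p|$, all terms are polynomially bounded in smaller sectors, because $\hat f$ has finite order at the origin and obeys a power bound. ∎

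### Poles and branch points

Suppose that $f$ is regular and is meromorphic in $S_\theta(c)$ for some $c<c_f(\theta)$. We use (A3) with a vertex between $c$ and $c_f(\theta)$. The rotation of the contour now picks up finitely many residues, while the remaining integrals obey (A2). For $\arg r>0$, the growing terms come from poles $p_j$ in the lower half-plane. A pole of order $n$ contributes
$$C\,r^{\,n-7/2}\,e^{-ip_jr}\,[1+O(1/r)].\tag{A5}$$
The growth rates $\operatorname{Im}(p_je^{i\theta})$ are distinct sinusoids in $\theta$. Hence a single pole dominates $\hat f$ on an interval of angles just above $\theta$.

The same argument applies to functions of finite type. By Watson's lemma, the integral around the cut of a point (3) gives (A5) with $n$ replaced by the leading singular exponent $\alpha$, up to logarithms.

### Short distances

Let $Z$ obey (9) and put $\mathcal L=\ln(1/|r|)$. For $r\to0$ in closed subsectors,
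$$\widehat{\frac1{p^2Z}}\simeq\frac{C}{r^4\mathcal L^{1/3}},\qquad\widehat{\frac1{p^4Z}}\simeq\frac{C}{r^2\mathcal L^{1/3}},\qquad\widehat{p^2Z}=O\Big(\frac1{r^8\mathcal L^{2/3}}\Big),\tag{A6}$$
whenever the transform exists. To see this, take $c=1/|r|$ in (A3). Bounded momenta give negligible contributions. On the rest of the contour, (9) implies
$$|Z(p)-Z(c)|\le C\mathcal L^{-2/3}\big(1+\big|\ln|p/c|\big|\big).$$
Replacing $Z(p)$ by $Z(c)$ and rescaling $p$ by $c$ gives the first two formulas. For the third, the polynomial $p^2Z(c)$ does not contribute at $r\ne0$, and only the error term remains.

## Appendix B: Doubling of the reach

In this appendix we assume (U1). By Lemma 1, the equations (7) hold throughout $\Sigma_\Theta$. We set
$$M=\max(|h|,|g|),\qquad k=\max(k_h,k_g),\qquad K=\max(k_z,k_\gamma).$$

### 1. Absence of cancellations

**Lemma 2.** *Let $r_n\to\infty$ in a closed subsector, with $M(r_n)>0$. Suppose there are $L,\epsilon>0$ such that, for each $R$ and all large $n$,*
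$$\begin{aligned}M(r_n+w)&\le2e^{L|w|}M(r_n),&&|w|\le R,\\ M(r_n-s\,r_n/|r_n|)&\le2e^{-\epsilon s}M(r_n),&&0\le s\le R.\end{aligned}\tag{B1}$$
*Then $\sup_{|w|\le1}(|z|+|\gamma|)(r_n+w)$ is not $o(M(r_n)^2)$.*

*Proof.* Suppose it is. By Montel's theorem, $h(r_n+w)/M(r_n)$ and $g(r_n+w)/M(r_n)$ converge along a subsequence to entire functions $F$ and $\Phi$, with $\max(|F(0)|,|\Phi(0)|)=1$. In this limit $\Delta$ becomes $\partial_w^2$, and (7) turns into
$$F\Phi=0,\qquad2\Phi^2=24FF''''+48F'F'''+36F''^2.\tag{B2}$$
If $F$ vanished identically, so would $\Phi$. Hence $F\not\equiv0$ and $\Phi\equiv0$. By the second bound in (B1), $F$ decays exponentially along a ray, so it is not a polynomial.

The Wiman-Valiron theorem [15] states that a transcendental entire function has points $w_j\to\infty$ with $F(w_j)\ne0$, and positive integers $\nu_j$, such that
$$F^{(l)}(w_j)\simeq(\nu_j/w_j)^l\,F(w_j),\qquad l=1,\dots,4.$$
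At these points the right-hand side of the second equation in (B2) is $\simeq108\,(\nu_j/w_j)^4F(w_j)^2\ne0$. This contradicts $\Phi\equiv0$. ∎

### 2. Proof of statement 1

By (A1), we have to show $K=2k$. The inequality $K\le2k$ follows from (7), (A2) and Cauchy's estimates. Suppose that $K<2k'<2k$ at some angle $\theta$. We construct points as in Lemma 2 by a peak selection in the spirit of Zalcman's rescaling argument [16].

By (A2), there are $\delta,T>0$ such that
$$|z|+|\gamma|\le Ce^{2k'|r|},\qquad\ln M\le T|r|\qquad\text{on }\ \Omega=\{|r|\ge1,\ |\arg r-\theta|\le\delta\}.$$
Choose $\epsilon$ small and $L$ large, so that $T/L<\sin(\delta/2)$ and $(k-2\epsilon)(1-T/L)>k'$. Take $w_n=\rho_ne^{i\theta}\to\infty$ with $\ln M(w_n)\ge(k-\epsilon)\rho_n$. Let $d_n(r)$ be the distance from $r$ to the segment $[0,w_n]$, and let $r_n$ maximise
$$\Psi_n(r)=\ln M(r)-\epsilon|r|-L\,d_n(r)$$
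on $\Omega$. The maximum exists because $L>T$, and it is at least $(k-2\epsilon)\rho_n$.

It follows that $r_n\to\infty$ and $d_n(r_n)\le(T/L)|r_n|$. Thus $|\arg r_n-\theta|<\delta/2$ and $\rho_n\ge(1-T/L)|r_n|$. Consequently
$$\ln M(r_n)\ge(k-2\epsilon)(1-T/L)\,|r_n|,$$
so $z$ and $\gamma$ are $o(M(r_n)^2)$ near $r_n$.

The first bound in (B1) holds because $\epsilon|r|+Ld_n$ has Lipschitz constant $L+\epsilon$. The second holds because $d_n$ does not increase when $r$ moves radially towards the origin. This contradicts Lemma 2, and (10) follows.

### 3. Form of a remaining singularity

If $k$ vanishes for all $\theta<\Theta$, then by (10) the propagators and their inverses are holomorphic in $\Sigma_\Theta$.

Otherwise, let $c=k(\theta)/\sin\theta>0$. The functions $Z_A,Z_c$ are meromorphic in $S_\theta(c)$, and their joint reach is $2c$. One of them therefore has a pole in $S_\theta(c)$, which is a zero of a propagator. This proves statement 2 for propagators without zeros.

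By (A5), there is a closed interval of angles just above $\theta$ on which a single pole position dominates the pair $(z,\gamma)$. We call it $2p_0$. On this interval,
$$(z,\gamma)=r^{2\nu}e^{-2ip_0r}\,[(b_1,b_2)+o(1)],\qquad\nu=\frac{2n-7}4\ge-\frac54,\tag{B3}$$
with $(b_1,b_2)\ne(0,0)$ and an integer $n\ge1$. Statement 1 gives $k(\theta)=\operatorname{Im}(p_0e^{i\theta})>0$ there.

Let $\tilde h,\tilde g$ be $h,g$ divided by $r^\nu e^{-ip_0r}$, and let $\tilde M=\max(|\tilde h|,|\tilde g|)$. By (A2), $\ln^+\tilde M=o(|r|)$ uniformly on the interval. We claim that $\tilde M$ is bounded for $|r|\ge1$ on every smaller interval.

Suppose instead that $\tilde M(w_n)\to\infty$ there. Fix $0<\eta<\min k$, and let $r_n$ maximise $\ln\tilde M(r)-\eta|r-w_n|$ for $|r|\ge1$ and angles in the full interval. Then $\tilde M(r_n)\to\infty$ and $|r_n-w_n|=o(|r_n|)$, so $r_n$ stays away from the boundary. For bounded $w$,
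$$M(r_n+w)\le[1+o(1)]\,e^{\eta|w|}\,|e^{-ip_0w}|\,M(r_n),$$
which implies (B1). By (B3), $z$ and $\gamma$ are $o(M(r_n)^2)$ near $r_n$. This contradicts Lemma 2 and proves the claim.

By Cauchy's estimates, all derivatives of $\tilde h$ and $\tilde g$ now tend to zero. Hence (7) gives
$$-6a\,\tilde h\tilde g\to b_1,\qquad a\,(2\tilde g^2-108\,p_0^4\,\tilde h^2)\to b_2.$$
The limiting equations have finitely many solutions, none of which is $(0,0)$. The set of limit points of $(\tilde h,\tilde g)$ is connected, so it is a single point:
$$(h,g)=r^\nu e^{-ip_0r}\,[(b_h,b_g)+o(1)],\qquad(b_h,b_g)\ne(0,0).\tag{B4}$$

### 4. Proof of statements 2 and 3

Let the propagators be locally integrable. Take an angle $\theta$ for which (B4) holds, and put $c=k(\theta)/\sin\theta$ and $r=\rho e^{i\theta}$.

In (A3) we leave the real axis at $c+t$, with $1/\rho<t<2/\rho$. We follow the directions $e^{\pm i\theta}$ for a fixed length, until the regular region at large momenta is reached, and then turn to $e^{\pm i\theta'}$. On the two finite segments, $|r^{-2}H^\pm(pr)|\le C\rho^{-5/2}e^{k\rho}$. Averaging over $t$ turns the line integrals of $|f|$ into at most $C\rho$ times a bounded area integral. The other parts of the contour contribute $O(\rho^{-5/2}e^{k\rho})$. Hence
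$$M(\rho e^{i\theta})=O(\rho^{-3/2}e^{k\rho}).$$
This contradicts (B4), where $\nu\ge-5/4$. Statement 2 follows.

For statement 3, suppose that the gluon propagator is singular in $\Sigma_\Theta$, and start the construction of subsection 3 at an angle with $k_h>0$. We show that, on some interval of angles,
$$h\simeq C\,r^{\nu'}e^{-ip'r}\qquad\text{with }4\nu'\text{ an odd integer}.\tag{B5}$$
For $b_h\ne0$ this is (B4). If $b_h=0$, then $b_g\ne0$, and $z=-6ahg$ gives $k_z=k_h+k>k$. So $Z_c$ has a pole beyond the reach of both propagators, and $z$ has the form (A5) on a subinterval. Dividing by $g$ gives (B5) with $\nu'=n'-7/2-\nu$ and an integer $n'$.

By Appendix A, a pole or a point of the form (3) gives the power $r^{\alpha-7/2}$. This matches (B5) only if $4\alpha$ is odd. The argument for the ghost is the same with $h$ and $g$ exchanged. ∎

## Appendix C: From one propagator to both

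We show that (U2) implies (U1). Fix $\theta_0>0$ such that both two-point functions are asymptotically free in an angle larger than $\theta_0$. For the field that is only controlled in a small angle, let $(f_1,f_2)$ be $(G_c,Z_c)$ or $(G_A/p^2,\,p^2Z_A)$. In both cases $p^2f_1f_2=1$.

### 1. Continuation in position space

Suppose that the gluon is asymptotically free in the angle $\Theta$. Then
$$g^2=\tfrac12\big(\gamma/a+Q[h]\big)$$
continues to $\Sigma_\Theta$ with exponential bounds. By (A6), the functions $\lambda^8|\ln\lambda|^{2/3}g^2(\lambda r)$ are locally bounded in $\Sigma_\Theta$ as $\lambda\to0$, and they tend to $Cr^{-8}$ for real $r$. By Vitali's theorem, they do so locally uniformly in $\Sigma_\Theta$. Hence $g^2$ has no zeros near the origin in closed subsectors. The only possible singularities of $g$ and $z$ are square-root branch points at the zeros of $g^2$ of odd order.

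Suppose instead that the ghost is asymptotically free in the angle $\Theta$. Then $h=-z/(6ag)$ and $\gamma$ are meromorphic in $\Sigma_\Theta$. By (A6), they have no poles near the origin in closed subsectors.

In both cases $\hat f_1$ and $\hat f_2$ obey power bounds at the origin. The singular points of $\hat f_1$ form a set $\mathcal S$ that is finite in bounded parts of closed subsectors, and $\hat f_2$ is singular at most on $\mathcal S$.

### 2. The set $\mathcal S$ is empty

Suppose it is not. Choose $\theta_1<\Theta$ such that $\mathcal S$ meets $\theta_0<\arg r<\theta_1$ but not the ray $\arg r=\theta_1$. For $p=|p|e^{-i\varphi}$ with $0<\varphi<\theta_0$,
$$|e^{ipr}|=e^{-|p|\ell_\varphi(r)},\qquad\ell_\varphi(r)=\operatorname{Im}(e^{-i\varphi}r).$$
The sublevel sets of $\ell_\varphi$ in $\theta_0\le\arg r\le\theta_1$ are triangles. Hence there is an open interval of $\varphi$ on which $\ell_\varphi$ takes its minimum over this part of $\mathcal S$ at a single fixed point $r_0$.

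Define $f_i^0$ by (A4), with the radial paths at the angles $\pm\theta_1$ and cut off at a large fixed radius. As in Lemma 1, $f_i^0$ is holomorphic and polynomially bounded for $|p|>1$ in $\Sigma_{\theta_1}$. The same then holds for
$$W=1-p^2f_1^0f_2^0.$$

The functions $f_i$ themselves are given by (A4) with the angles $\pm\theta_0$. We push the upper path onto the ray $\arg r=\theta_1$, up to a level of $\ell_\varphi$ slightly above $\ell_\varphi(r_0)$. This leaves a loop around $r_0$ and exponentially smaller terms. The lower path can be pushed to the same level without meeting a singularity, since $\ell_{-\varphi}>\ell_\varphi$. Watson's lemma for the loop gives
$$\delta_i:=f_i-f_i^0=p^{\mu_i}e^{ipr_0}\,[\beta_i+o(1)],\qquad\mu_i\in\mathbb R,\quad\beta_i\ne0.$$
If $\hat f_2$ is regular at $r_0$, then $\delta_2$ is exponentially smaller instead. Now
$$W=\frac{\delta_1}{f_1}+\frac{\delta_2}{f_2}-p^2\delta_1\delta_2.$$
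The last term is exponentially smaller than the first. By (9), the first two terms are $e^{ipr_0}$ times a power of $p$ times $(\ln p)^{1/3}$ and $(\ln p)^{-1/3}$, respectively. They cannot cancel.

Therefore $We^{-ipr_0}$ has exponential growth rate zero for all $\varphi$ in the interval. On the other hand, it decays exponentially for $\arg r_0<\varphi<\theta_1$, because $W$ is polynomially bounded. By the Phragmén-Lindelöf theorem, a function of exponential type with growth rate zero on one ray and negative growth rate on another decays exponentially on all rays in between. This contradicts the zero rate on an open interval, so $\mathcal S$ is empty.

### 3. Exponential bounds

In the first case of subsection 1, the exponential bounds on $g$ and $z$ follow from those on $g^2$ and $h$.

In the second case, (1) implies $\rho^{4-2\kappa}g(\rho r)\to Cr^{2\kappa-4}$ as a distribution for $\rho\to\infty$. Hence $\max_{[\rho,2\rho]}|g|\ge C\rho^{2\kappa-4}$. We use the following compactness theorem [17]: a sequence of subharmonic functions on a domain that is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$.

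It follows that the functions $\rho^{-1}\ln|g(\rho r)|$ are bounded in $L^1_{\rm loc}(\Sigma_\Theta)$. The mean value inequality for the subharmonic function $\ln|h|=\ln|z/6a|-\ln|g|$ then gives $\ln|h(\rho r)|\le C\rho$, locally uniformly in $r$. The bound on $\gamma$ follows from (7).

By Lemma 1, $f_1$ and $f_2$ are regular in the angle $\Theta$. This completes the proof of Theorem 1. ∎

## Appendix D: Threshold singularity with a dressed vertex

Put $u=t+s$ and $v=p-t+s$. By Heron's formula, the triangle with sides $p,u,v$ has the squared area $s(p+s)t(p-t)$. With $\mathcal A(u)=G_A(u)/u$ and $\mathcal G(v)=vG_c(v)$, Eq. (11) becomes
$$Z_c(p)=\tilde Z_3-\frac C{p^4}\int_0^\infty ds\int_0^pdt\,\big[s(p+s)\,t(p-t)\big]^{3/2}B(p,u,v)\,\mathcal A(u)\,\mathcal G(v).\tag{D1}$$

Choose $\theta<\Theta$ with $c_A:=c_{G_A}(\theta)>0$. After excluding finitely many angles, the upper edge of $S_\theta(c_A)$ contains exactly one singular point $u_0$ of $G_A$, and one of two cases occurs:

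1. $c_c:=c_{G_c}(\theta)>0$, and the upper edge of $S_\theta(c_c)$ contains exactly one singular point $v_0$ of $G_c$.
2. $G_c$ is holomorphic in a sector wider than $\Sigma_\theta$. We then set $v_0=0$.

In both cases $G_c$ is holomorphic at $p_0=u_0+v_0$, so $Z_c$ is meromorphic there. For $p=p_0+\xi$ with $\xi\to0^+$, and for every $N$, this means
$$Z_c^{(N)}(p)\ \text{ is bounded, or }\ |Z_c^{(N)}(p)|\ge C\xi^{-1-N}.\tag{D2}$$
We show that (D2) fails unless $B_0=B(p_0,u_0,v_0)$ vanishes.

By (3), for large $n$ we have
$$\mathcal A^{(n)}(u)\simeq C(u-u_0)^{-A}\ln^m(u-u_0),\qquad A=\alpha+n,\quad\alpha\le2,$$
and the lower derivatives are $O(|u-u_0|^{1/2-A})$. In the first case the same holds for $\mathcal G$ at $v_0$, with $A'=\alpha'+n$ and $m'$.

### 1. Two complex singularities

Write $p=c_A+c_c+\xi+le^{i\theta}$, with $\xi>0$ and $l\ge0$. We continue (D1) from $l=0$ by integrating $t$ along the polygon
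$$0\ \to\ c_A+\xi/2\ \to\ c_A+\xi/2+le^{i\theta}\ \to\ p.$$
Along it, each of $u$ and $v$ is either positive or lies inside its wedge, and all phases lie in $[0,\theta]$. For $p\to p_0$ the singular points are approached only at $s=0$, $t=u_0$. The integral outside a small neighbourhood of this point is holomorphic at $p_0$.

Inside the neighbourhood, we differentiate $2n$ times with respect to $p$ and integrate by parts in $t$, until at most $n$ derivatives act on each propagator. The boundary terms are bounded. The leading term contains $\mathcal A^{(n)}\mathcal G^{(n)}$ and the undifferentiated kernel. We parametrise
$$u-u_0=y+\tau e^{i\theta},\qquad v-v_0=y-\tau e^{i\theta},\qquad y=s+\xi/2.$$
Both moduli are comparable to $y+|\tau|$. After rescaling $s$ and $\tau$ by $\xi$, dominated convergence applies, and the terms with fewer derivatives drop out. Cauchy's beta integral,
$$\int_{-\infty}^\infty\frac{e^{i\theta}\,d\tau}{(y+\tau e^{i\theta})^A(y-\tau e^{i\theta})^{A'}}=2\pi i\,\frac{\Gamma(A+A'-1)}{\Gamma(A)\Gamma(A')}\,(2y)^{1-A-A'},$$
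followed by the integration with $s^{3/2}ds$, gives
$$Z_c^{(2n)}(p)=[CB_0+o(1)]\;\xi^{7/2-\alpha-\alpha'-2n}\,(\ln\xi)^{m+m'}.$$
For $B_0\ne0$ and large $n$ this diverges. Since $\alpha+\alpha'\le4$, it is $o(\xi^{-1-2n})$, which contradicts (D2).

### 2. Massless ghost threshold

Choose $\theta'>\theta$ inside the sector of holomorphy of $G_c$. We let $t$ run along the real axis and then reach $p$ in the direction $e^{i\theta'}$. Then $u$ is positive or lies in $S_\theta(c_A)$, and $0\le\arg v\le\theta'$.

With $\bar t=p-t$, the only singular region is that of small $s$ and $\bar t$, where $u-u_0=\xi+s-\bar t$ and $v=s+\bar t$. We differentiate $n$ times at fixed $s$ and $\bar t$. The derivatives of $B$ are bounded by Cauchy's estimates. Rescaling as before, and using $\mathcal G\simeq Cv^{-1-2\kappa}$, we obtain
$$Z_c^{(n)}(p)=[CB_0J+o(1)]\;\xi^{4-2\kappa-\alpha-n}\,(\ln\xi)^m,$$
with
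$$J=\int_0^\infty ds\int_0^{\infty e^{i\theta'}}d\bar t\;\frac{(s\bar t)^{3/2}}{(s+\bar t)^{1+2\kappa}\,(1+s-\bar t)^A}.$$
For $\bar t=sw$, the $s$-integral is a non-zero beta function times $(1-w)^{2\kappa-4}$. We rotate $w$ to the imaginary axis and substitute $w=i\tan(\phi/2)$. This gives
$$J=C\int_0^\pi d\phi\,\sin^{3/2}\!\phi\;e^{i(3/2-2\kappa)\phi}=\frac{C}{\Gamma(5/2-\kappa)\,\Gamma(1+\kappa)}\ne0.$$
Since $4-2\kappa-\alpha\ge0$, a non-zero $B_0$ again contradicts (D2) for large $n$. This proves Theorem 2. ∎
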